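\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{RESOLVING THE NSI CONFUSIONS AT A NEUTRINO FACTORY\\
WITH ONE DETECTOR AND AN UNKNOWN EARTH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a neutrino factory can disentangle non-standard interactions (NSI) from lepton mixing when all complex NSI elements are free and the matter profile is unknown. Under explicit non-degeneracy conditions, we prove that the $\nu_e\to\nu_\mu$ and $\nu_\mu\to\nu_\mu$ spectra at one baseline determine the mass-squared matrix and the whole position-dependent matter potential, up to three exact symmetries. The potential may be any integrable Hermitian matrix function that is constant in an arbitrarily thin layer at the source. For an earth of varying density and uniform composition, the only physical ambiguity left is the generalized mass ordering degeneracy. Apart from it, neither the $\theta_{13}-$NSI confusion nor the two-phase confusion survives as an exact degeneracy. Near the Standard Model point, all marginalized errors in a fit with finitely many profile parameters fall as the inverse square root of the exposure. No expansion in $\theta_{13}$, $\Delta m^2_{21}$ or $\varepsilon$ is used.
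\end{abstract}

\section{Introduction}

Eighteen years ago Minakata~\cite{minakata}, reporting on the work of Ref.~\cite{ribeiro}, argued that a neutrino factory can search for NSI without losing its precision on lepton mixing. Two obstacles stood in the way. NSI can imitate $\theta_{13}$~\cite{huber}, and their phases can imitate the CP phase $\delta$~\cite{ota}. Simulations showed that detectors at 3000~km and 7000~km together remove the first confusion, with two real $\varepsilon$'s turned on at a time. For continuous phases, the resolution of the second was left as an expectation.

Much has been learned since. The disappearance channel was included in Ref.~\cite{kopp}, and the two-detector setting was simulated with one complex element at a time in Ref.~\cite{gago}. Second-order perturbation theory with all elements gave a strategy for parameter determination and revealed further degeneracies~\cite{kikuchi}; see also Ref.~\cite{liao}. Coloma, Donini, L\'opez-Pav\'on and Minakata~\cite{coloma} fitted all NSI parameters at once, using the PREM profile~\cite{prem} with a 5\% error, and found sensitivities of order $10^{-3}$ to off-diagonal elements. A recent study of a modern neutrino factory~\cite{denton} varies up to two elements at constant density. It is also known that one degeneracy is exact for every profile~\cite{gmo}, and that the shape of the profile can matter in the presence of NSI~\cite{chatterjee}.

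\section{A Sharper Question}

These studies find or remove particular degeneracies, numerically or at low order. To my knowledge, none proves that the list is complete. I therefore ask: if the earth is not known, which models give exactly the same spectra? There are reasons to fear that the list is long.
\begin{itemize}
\item With unknown density and composition, the matter potential consists of eight unknown real functions of position.
\item Experiments measure only moduli of amplitudes. Reflecting any complex zero of an amplitude in the real axis leaves its modulus unchanged on that axis~\cite{flip}.
\item Even without NSI, the missing phase is a recognized obstacle to neutrino tomography of the earth~\cite{ohlsson}.
\end{itemize}
The list turns out to be very short.

The proof borrows several ideas from inverse scattering. Partial knowledge of a potential can compensate for a missing phase~\cite{klibanov}. A potential near an endpoint fixes its Weyl function up to exponentially small terms~\cite{simon}. Two first-order systems can be compared by Liouville's theorem~\cite{beals}, and uniqueness theorems from parts of the \emph{complex} monodromy matrix are due to Malamud~\cite{malamud}. What is added here is that two \emph{moduli} suffice for three flavors, and that a varying density removes the last phase ambiguity.

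\section{Non-Standard Interactions in an Unknown Earth}

As in Ref.~\cite{minakata}, I consider NSI in propagation only. With $k=1/(2E)$ the evolution matrix obeys
\begin{equation}
iS'=HS,\qquad H(x,k)=kM+V(x),\qquad S(0,k)=1,\qquad 0\le x\le L,
\end{equation}
where the prime is $d/dx$. Here $M$ and $V$ are the traceless parts of
\[
U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger
\quad\mbox{and}\quad
\sqrt2\,G_Fn_e(x)\,\big[{\rm diag}(1,0,0)+\varepsilon(x)\big].
\]
Greek indices refer to the flavor basis and Latin indices to the mass basis. The eigenvalues of $M$ are labeled $M_1<M_2<M_3$ for either mass ordering, and $\Delta_{jl}=M_j-M_l$. The diagonal and off-diagonal parts of $V$ \emph{in the mass basis} are $V^d$ and $V^o$.

A \emph{model} is a pair $(M,V)$, both traceless and Hermitian, such that $M$ has distinct eigenvalues, $V$ is integrable, and $V$ equals a constant $V_0$ on some initial interval $[0,\ell]$. The thickness $\ell>0$ may be arbitrarily small, and neither $\ell$ nor $V_0$ need be known. PREM has such a layer. I write $H_0(k)=kM+V_0$. Equalities between potentials hold almost everywhere.

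A magnetized muon detector measures
\begin{equation}
P_\alpha(k)=P(\nu_\alpha\to\nu_\mu)=|A_\alpha(k)|^2,\qquad
A_\alpha=\bra{\mu}S(L,k)\ket{\alpha},
\end{equation}
for $\alpha=e$ (wrong-sign muons) and $\alpha=\mu$ (right-sign muons). Unitarity gives $P_\tau=1-P_e-P_\mu$. The $A_\alpha$ are entire in $k$. They have no common zero, because $\det S=1$.

Put $f^\#(k)=f(k^*)^*$. Then $P_\alpha=A_\alpha A_\alpha^\#$ is entire, so its values on any energy interval fix it everywhere. The antineutrino probability is $P_\alpha(-k)$, so one polarity of stored muons is enough.

\section{Which Confusions Can Never Be Resolved?}

Three transformations leave every oscillation probability unchanged.
\begin{itemize}
\item[(i)] A constant rephasing of the flavor states. This is a convention.
\item[(ii)] $(M,V)\to(-M^*,-V^*)$, which sends $S$ to $S^*$. This is the generalized mass ordering degeneracy~\cite{gmo}.
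\item[(iii)] A local rephasing of the mass eigenstates,
\begin{equation}
V\to GVG^\dagger+iG'G^\dagger,\qquad G(0)=1,\qquad G(L)\propto1,
\label{gauge}
\end{equation}
with $G(x)\in SU(3)$ mass-diagonal and absolutely continuous. It sends $S$ to $GS$.
\end{itemize}

Some hypothesis is needed to make this list complete. Take a constant density, put $v=\sqrt2G_Fn_e$, and let the only NSI be $\varepsilon_{\beta e}=\varepsilon_{e\beta}^*=i\zeta M_{\beta e}$ for $\beta=\mu,\tau$, with $\zeta$ real. Then $H_{\beta e}=(k+i\zeta v)M_{\beta e}$, and an energy-dependent rephasing of $\nu_e$ turns $\zeta$ into $-\zeta$. No number of constant-density baselines can tell these NSI phases apart.

\section{One-Detector Setting in a Neutrino Factory}

I assume two things about the true model.
\begin{itemize}
\item[(A1)] No element of $U$ vanishes, and $\Delta_{21}/\Delta_{31}$ is irrational.
\item[(A2)] $\kappa_j\equiv\sum_{l\ne j}|(V_0)_{jl}|^2/\Delta_{jl}\ne0$ for $j=1,2,3$.
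\end{itemize}
Rational ratios are discussed after Lemma~\ref{sparse}. The competing model $(\tilde M,\tilde V)$ need satisfy neither assumption.

\begin{theorem}\label{main}
Let $(M,V)$ satisfy (A1) and (A2). Suppose that at one baseline, on some energy interval, $\tilde P_\alpha=\eta_\alpha P_\alpha$ for $\alpha=e,\mu$, with constants $\eta_\alpha>0$. Suppose also that at least one of the following holds.
\begin{itemize}
\item[(a)] No flavor state is an eigenvector of $zM+V_0$ for any non-real $z$.
\item[(b)] $(V_0^o)_{ee}\neq0$, and on some interval $[0,x_1]$ one has $V=n(x)V_0$ and $\tilde V=\tilde n(x)\tilde V_0$, with real functions $n,\tilde n$ and $n\not\equiv1$.
\end{itemize}
Then $\eta_e=\eta_\mu=1$, and the two models are related by (i), (ii) and (iii).
\end{theorem}

Condition (a) places no restriction on either potential beyond the first layer. It holds for generic $V_0$, since its failure requires two elements in a column of $H_0(z)$ to vanish at the same $z$. It also holds for every flavor-diagonal $V_0$, including the standard one. Condition (b) allows NSI for which (a) fails, provided that the density varies before the composition does.

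Say that the composition is \emph{piecewise uniform} if $[0,L]$ splits into finitely many intervals, on each of which $V=v(x)W$ with $v>0$ and a constant matrix $W$. The intervals, the function $v$ and the matrices $W$ may all be unknown.

\begin{theorem}\label{earth}
In Theorem~\ref{main}, suppose that both models have piecewise uniform composition, and that no mass eigenstate is an eigenvector of any of the true matrices $W$. Then, up to (i) and (ii), $\tilde M=M$ and $\tilde V(x)=V(x)$.
\end{theorem}

For uniform composition and a known density at the source, one detector thus fixes the six oscillation parameters, the eight real NSI parameters and the entire density profile, up to (ii). In general $\varepsilon=\varepsilon^e+\varepsilon^p+Y_n\varepsilon^n$, with $Y_n$ the number of neutrons per electron. Two stretches of known density and different known $Y_n$ then separate $\varepsilon^e+\varepsilon^p$ from $\varepsilon^n$, modulo the unit matrix.

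The algebraic conditions are mild. Let $W={\rm diag}(1,0,0)+\varepsilon$ with operator norm $\|\varepsilon\|\le0.1$, and use the conventional mass labels in this paragraph. For $\sin^2\theta_{12}=0.307$ and $\sin^2\theta_{13}=0.022$, the values of $|U_{ej}U_{el}|$ for $jl=12,13,23$ are $0.451$, $0.122$ and $0.081$. Hence
\[
|W_{12}|>0.35,\qquad 0.02<|W_{13}|<0.23,\qquad |W_{23}|<0.19 .
\]
No mass eigenstate decouples. The term with $\Delta m^2_{21}$ in the denominator dominates $\kappa_1$ and $\kappa_2$, and the two terms of $\kappa_3$ cannot cancel. Finally, $(W^o)_{ee}\ge1-\sum_j|U_{ej}|^4-0.2>0.24$. For a varying density of uniform composition, Theorem~\ref{earth} therefore covers \emph{every} true $\varepsilon$ in this ball, against competitors of any size.

The next four sections prove the two theorems. There $\ell$ is chosen so that $\ell<L$ and both potentials are constant on $[0,\ell]$.

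\section{How Are $\theta_{13}$ and $\delta$ Disentangled from NSI?}
\label{mixing}

We start from the classical asymptotics of first-order systems~\cite{birkhoff,beals}, in the form needed here.

\begin{lemma}\label{asym}
In each half-plane $\pm\im k\ge0$, for large $|k|$,
\begin{equation}
S(x)=Z(x)\,e^{-i\Phi(x)}Z(0)^{-1},\qquad \Phi(x)=kMx+\int_0^xV^d,
\label{birk}
\end{equation}
where $Z\to1$ uniformly in $x$ as $|k|\to\infty$. For potentials $V+tV_1$, with $V_1$ integrable and complex $|t|\le1$, $Z$ is analytic in $t$ and the limit is uniform in $t$.
\end{lemma}

\begin{proof}
Put $\Phi_{jl}=\Phi_j-\Phi_l$. The matrix $Ze^{-i\Phi}$ solves the evolution equation if $Z=1+{\cal K}Z$, where
\[
({\cal K}Z)_{jl}(x)=-i\int_{x_{jl}}^x e^{-i[\Phi_{jl}(x)-\Phi_{jl}(y)]}\,(V^oZ)_{jl}(y)\,dy .
\]
Choose $x_{jl}=0$ if $\Delta_{jl}\im k\le0$, and $x_{jl}=L$ otherwise. The exponentials are then bounded, so ${\cal K}$ is uniformly bounded in the supremum norm.

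In ${\cal K}1$, and in ${\cal K}^2$ after exchanging the integrations, the $y$ integral contains $V_{jp}(y)$ with $p\ne j$. It is multiplied by a bounded exponential whose $y$ dependence is $e^{i\Phi_{jp}(y)}$. If the $k$-independent factor is a step function, this integral is $O(1/|k|)$, whatever its endpoints. By approximation it is $o(1)$, uniformly for $V$ in a compact subset of $L^1$. Thus ${\cal K}1\to0$ and $\|{\cal K}^2\|\to0$, and
$Z=1+(1+{\cal K})(1-{\cal K}^2)^{-1}{\cal K}1$ has the stated properties.
\end{proof}

With $w(k)=\max_j|e^{-ikM_jL}|$ and $\varphi_j=\int_0^LV_{jj}$, the lemma gives
\begin{equation}
A_\alpha=F_\alpha+o(w),\qquad
F_\alpha=\sum_ja_{\alpha j}\,e^{-ikM_jL},\qquad
a_{\alpha j}=U_{\mu j}U^*_{\alpha j}\,e^{-i\varphi_j}.
\label{AF}
\end{equation}
A finite trigonometric sum that tends to zero vanishes identically. Hence $|\tilde F_\alpha|^2=\eta_\alpha|F_\alpha|^2$ for real $k$ and $\alpha=e,\mu$.

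By (A1), $|F_\mu|^2$ contains three distinct positive frequencies $\Delta_{jl}L$. So $(\tilde\Delta_{21},\tilde\Delta_{32})$ equals $(\Delta_{21},\Delta_{32})$ up to an interchange, which (ii) undoes. We may take $\tilde M_j=M_j$.

The ratios $\rho_{\alpha j}=\tilde a_{\alpha j}/a_{\alpha j}$ satisfy $\rho_{\alpha j}\rho_{\alpha l}^*=\eta_\alpha$ for all $j\ne l$. They are therefore independent of $j$. Since $\sum_j|a_{\mu j}|=1$ in both models, $\rho\equiv\rho_{\mu j}$ is a phase, $\eta_\mu=1$, and
\[
|\tilde U_{\mu j}|=|U_{\mu j}|,\qquad e^{-i\tilde\varphi_j}=\rho\,e^{-i\varphi_j}.
\]
Choose the phases of the mass eigenvectors so that $\tilde U_{\mu j}=U_{\mu j}$. The $e$ rows of $\tilde U$ and $U$ are then proportional unit vectors, which gives $\eta_e=1$. Unitarity fixes the $\tau$ row up to a phase. After a transformation (i),
\begin{equation}
\tilde M=M,\qquad \tilde F_\alpha=\rho F_\alpha,\qquad
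\tilde A_\alpha\tilde A_\alpha^\#=A_\alpha A_\alpha^\#
\qquad(\alpha=e,\mu,\tau).
\label{step1}
\end{equation}
This fixes $\theta_{13}$ and $\delta$. The harder task is to fix the potential, and with it the NSI phases.

\section{Synergy of Two Channels}
\label{synergy}

The missing phases are contained in the meromorphic functions
\[
d_\alpha=\tilde A_\alpha/(\rho A_\alpha),\qquad D={\rm diag}(d_e,d_\mu,d_\tau).
\]
They have modulus one on the real axis and tend to 1 along the imaginary axis. We show that they are rational. Each channel alone forces their poles to be sparse, and comparing channels leaves only finitely many.

Three standard facts on entire functions of exponential type are used~\cite{levin}.
\begin{itemize}
\item[(E1)] An entire quotient of two such functions is of exponential type.
\item[(E2)] For $g\not\equiv0$, the indicator $h(\vartheta)=\limsup_{r\to\infty}r^{-1}\ln|g(re^{i\vartheta})|$ is continuous, its maximum is the type, and $h(\vartheta)+h(\vartheta+\pi)\ge0$.
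\item[(E3)] A function of type zero that is polynomially bounded on a line is a polynomial.
\end{itemize}
Let ${\cal Z}$ be the field of quotients of entire functions of exponential type zero.

\begin{lemma}\label{sparse}
Let $f=g/A_\alpha$, with $g$ entire and $g=O(w)$. If $f$ has finitely many poles, it is rational and bounded at infinity. If it has infinitely many and $F_\alpha^\#\to0$ along them, then $f\in{\cal Z}$.
\end{lemma}

\begin{proof}
Choose $y_0$ so large that one term dominates $F_\alpha$ for $|\im k|\ge y_0$. By (\ref{AF}), $|A_\alpha|\ge cw$ and $f$ is bounded in that region, for large $|k|$. If there are finitely many poles, multiply $f$ by a polynomial that removes them. The product is of type zero by (E1) and (E2), and a polynomial by (E3).

Otherwise let $k_n$ be the poles, counted with multiplicity. All but finitely many lie in the strip $|\im k|<y_0$. Jensen's formula for $A_\alpha$, on discs centered on $\im k=y_0$, shows that each unit length of the strip contains a bounded number of them. Put
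\[
p=\frac{a_{\alpha2}}{a_{\alpha1}}e^{-ik\Delta_{21}L},\quad
q=\frac{a_{\alpha3}}{a_{\alpha1}}e^{-ik\Delta_{31}L},\quad
r=\Big|\frac{a_{\alpha2}}{a_{\alpha1}}\Big|^2,\quad
s=\Big|\frac{a_{\alpha3}}{a_{\alpha1}}\Big|^2 .
\]
In the strip, $p$ and $q$ stay away from $0$ and $\infty$. Both $F_\alpha$ and $F_\alpha^\#$ tend to zero along $k_n$, so every limit point of $(p,q)$ obeys
\[
1+p+q=0,\qquad 1+r/p+s/q=0 .
\]
These imply $p^2+(1+r-s)p+r=0$. There are thus at most two limit points.

Fix a small $\gamma>0$. For all large $n$ and real $u$ with $|u-\re k_n|\le\gamma$, the point $(\Delta_{21}Lu,\Delta_{31}Lu)$ modulo $2\pi$ lies in one of two fixed discs of radius $O(\gamma)$. By (A1) this linear flow is equidistributed on the torus. The set of such $u$ with $|u|\le T+1$ therefore has measure $O(\gamma^2T)$ for large $T$. The intervals around the $\re k_n$ overlap boundedly, so the number $\mathcal N(T)$ of poles with $|k_n|\le T$ is $O(\gamma T)$, with a constant independent of $\gamma$. Hence $\mathcal N(T)=o(T)$.

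Now take $B(k)=k^m\prod_{k_n\ne0}(1-k^2/k_n^2)$, where $m$ is the order of the pole at $0$, if any. It is of type zero, because $\int\ln(1+|k|^2/T^2)\,d\mathcal N(T)=o(|k|)$, the integral running over $T>0$. The product $Bf$ is entire and of exponential type by (E1). Its indicator is non-positive off the real axis, so its type is zero by (E2).
\end{proof}

If $\Delta_{21}/\Delta_{31}=n_1/n_2\neq1/2$ is rational, then $p^{n_2}/q^{n_1}$ is constant. The poles are finite in number unless this constant equals its value at one of the two possible limit points. In Theorems~\ref{main} and \ref{earth}, irrationality can therefore be replaced by the exclusion of at most six values of $n_2(\varphi_2-\varphi_1)-n_1(\varphi_3-\varphi_1)$ modulo $2\pi$.

\begin{lemma}\label{alg}
Let $f\in{\cal Z}$, and let $a(k)$ be algebraic and analytic at infinity. If $f(iy)-a(iy)=O(e^{-cy})$ as $y\to+\infty$, with $c>0$, then $f$ is rational.
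\end{lemma}

\begin{proof}
Let ${\cal P}(k,a(k))=0$ with ${\cal P}$ a nonzero polynomial. Then ${\cal P}(k,f(k))$ belongs to ${\cal Z}$ and decays exponentially along $k=iy$. So does its numerator, which is of type zero. By (E2) the numerator vanishes identically. Thus $f$ is algebraic and meromorphic in the plane, hence rational.
\end{proof}

By (\ref{step1}), $\rho d_\alpha=A_\alpha^\#/\tilde A_\alpha^\#$. Every pole of $d_\alpha$ is therefore a zero of both $A_\alpha$ and $\tilde A_\alpha^\#$. The zeros of $A_\alpha$ lie in a horizontal strip, in which $\tilde A_\alpha^\#=\rho^*F_\alpha^\#+o(1)$. Lemma~\ref{sparse} gives $d_\alpha\in{\cal Z}$.

Next we use the first layer. Let $\lambda_j$ and $\Pi_j$ be the eigenvalues and eigenprojectors of $H_0(k)$. The $\Pi_j$ are algebraic, analytic at infinity, and tend to $\ket j\bra j$. We have
\[
A_\alpha=\sum_je^{-i\lambda_j\ell}\,\bra\mu S(L)S(\ell)^{-1}\,\Pi_j\ket\alpha .
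\]
For $k=iy$ with $y\to+\infty$, Lemma~\ref{asym} shows that $\bra\mu S(L)S(\ell)^{-1}$ is proportional to $\bra3+o(1)$. The term $j=3$ dominates by a factor of order $e^{\Delta_{32}\ell y}$. Since $\Pi_3$ has rank one, the rest of the earth cancels from ratios:
\begin{equation}
\frac{A_\alpha}{A_\mu}=\frac{\bra3\Pi_3\ket\alpha}{\bra3\Pi_3\ket\mu}+O(e^{-\Delta_{32}\ell y}).
\label{weyl}
\end{equation}
The first term tends to $U^*_{\alpha3}/U^*_{\mu3}\ne0$, and the same formula holds for the competing model. By Lemma~\ref{alg}, the ratios $d_\alpha/d_\mu$ are rational.

At every $k$ some $A_\alpha$ is nonzero, and the corresponding $d_\alpha$ is regular. Each $d_\beta$ can therefore have poles only where one of the rational functions $d_\beta/d_\alpha$ does. By Lemma~\ref{sparse}, $D$ is rational. We have obtained
\begin{equation}
\bra\mu\tilde S(L)=\rho\,\bra\mu S(L)\,D,\qquad D(\infty)=1 .
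\label{row}
\end{equation}

\section{From the Muon Row to the Interior of the Earth}

Compare the two models at every point of the path through
\begin{equation}
R(x,k)=\tilde S(x)D^{-1}S(x)^{-1},\qquad iR'=\tilde HR-RH,\qquad R(0)=D^{-1}.
\label{R}
\end{equation}
By (\ref{row}), $\bra\mu R(L)=\rho\bra\mu$. Since $R$ is unitary for real $k$, also $R(L)\ket\mu=\rho\ket\mu$, first for real $k$ and then everywhere. For three flavors, one row and one column are enough to control the growth of $R$.

\begin{lemma}\label{bounded}
Let $\Gamma(x)=e^{-i\tilde\Phi(x)}\,T\,e^{i\Phi(x)}$, with $T(k)$ bounded as $|k|\to\infty$ in a half-plane $\pm\im k\ge0$. Let $u(k)$ be a row and $v(k)$ a column whose mass-basis components have finite nonzero limits. If $u\Gamma(L)$ and $\Gamma(L)v$ are bounded, then $\Gamma(x)$ is bounded uniformly in $x$.
\end{lemma}

\begin{proof}
Take $\im k\ge0$. Then $|\Gamma_{jl}(x)|=|T_{jl}|e^{\Delta_{jl}x\im k}$. Entries with $j\le l$ are bounded, and the other three are largest at $x=L$. At $x=L$, the component $(u\Gamma)_2$ bounds $\Gamma_{32}$, and $(\Gamma v)_2$ bounds $\Gamma_{21}$. Then $(u\Gamma)_1$ bounds $\Gamma_{31}$. For $\im k\le0$, exchange the labels 1 and 3.
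\end{proof}

By (\ref{birk}), $R=\tilde Z\Gamma Z^{-1}$ with $T=\tilde Z(0)^{-1}D^{-1}Z(0)$. The lemma applies with $u=\bra\mu\tilde Z(L)$ and $v=Z(L)^{-1}\ket\mu$, because no $U_{\mu j}$ vanishes. So $R(x,\cdot)$ is bounded at infinity, and its poles are at most those of $D^{-1}$. It is rational, and stays in a fixed finite-dimensional space of rational matrices as $x$ varies.

Expand $R=G+R_1/k+\cdots$. The coefficients are Cauchy integrals over a fixed large circle, so they are absolutely continuous in $x$. The two leading orders of (\ref{R}) give
\begin{equation}
[M,G]=0,\qquad iG'=[M,R_1]+\tilde VG-GV .
\label{orders}
\end{equation}
Thus $G$ is mass-diagonal and unitary, with $G(0)=1$, $\det G=1$ and $G(L)=\rho$.

If $D=1$, then $R$ is entire and bounded, so $R=G$. Equation (\ref{orders}) then becomes (\ref{gauge}). Theorem~\ref{main} is reduced to showing that $D=1$.

\section{How Does a Varying Density Remove the Last Phase Confusion?}

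\begin{lemma}\label{layer}
Assume (A2). Suppose that $iQ'=\tilde H_0Q-QH_0$ on $[0,\ell]$, and that the $Q(x,\cdot)$ span a finite-dimensional space ${\cal E}$ of rational matrices. Then $\tilde H_0Q=QH_0$.
\end{lemma}

\begin{proof}
We have $\lambda_j=kM_j+(V_0)_{jj}+\kappa_j/k+\cdots$, so by (A2) no $\lambda_j$ is a polynomial. The monic cubic $\det(\lambda-H_0)$ is therefore irreducible over $\mathbb C(k)$, and $H_0$ has no nontrivial invariant subspace in $\mathbb C(k)^3$.

The map ${\cal L}Q=\tilde H_0Q-QH_0$ preserves ${\cal E}$, since $Q'\in{\cal E}$. It is self-adjoint for the inner product $\int{\rm tr}\,Q_1^\dagger Q_2\,dk$, taken over a bounded real interval free of poles. Let ${\cal L}Q_1=\sigma Q_1$ with $Q_1\ne0$. The kernel of $Q_1$ is $H_0$-invariant, so $Q_1$ is invertible over $\mathbb C(k)$, and $\tilde H_0-\sigma=Q_1H_0Q_1^{-1}$. The trace gives $\sigma=0$. Hence ${\cal L}$ vanishes on ${\cal E}$.
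\end{proof}

Applying the lemma to $R$ and setting $x=0$ gives
\begin{equation}
\tilde H_0=D^{-1}H_0D .
\label{sim}
\end{equation}
It suffices to show that $D$ is a multiple of the unit matrix. Neither $\bra\mu S(L)$ nor $\bra\mu\tilde S(L)$ ever vanishes, so by (\ref{row}) that multiple has no zeros or poles and equals 1.

\paragraph{Case (a).}
If $D$ is not scalar, there is a point $z$ at which the orders of the three $d_\alpha$ are not all equal. It is not real, since $|d_\alpha|=1$ on the real axis. The left side of (\ref{sim}) is a polynomial, so $(H_0)_{\alpha\beta}(z)=0$ whenever ${\rm ord}_zd_\alpha>{\rm ord}_zd_\beta$. Among three integers that are not all equal, the smallest or the largest occurs only once. In the first case a flavor state is an eigenvector of $H_0(z)$. In the second it is an eigenvector of $H_0(z)^\dagger=H_0(z^*)$. Both contradict (a).

\paragraph{Case (b).}
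Write $D=1+iD_1/k+\cdots$. Then (\ref{sim}) gives $\tilde V_0-V_0=i[M,D_1]$. This matrix has zero diagonal in both the mass and the flavor basis. Suppose it is nonzero. Since $(V_0^o)_{ee}\ne0$, the matrices $V_0^o$ and $\tilde V_0^o$ are then linearly independent.

On $[0,x_1]$ put $Y=R-D^{-1}=Y_0+Y_1/k+\cdots$ and $\psi=|n-1|+|\tilde n-1|$. By (\ref{R}) and (\ref{sim}),
\begin{equation}
iY'=\tilde HY-YH+(\tilde n-1)\tilde V_0D^{-1}-(n-1)D^{-1}V_0,\qquad Y(0)=0 .
\label{Y}
\end{equation}
On a fixed large circle in $k$, variation of constants gives $\|Y(x)\|\le C\int_0^x\psi$. By Cauchy's formula, $Y_0$ and $Y_1$ obey a bound of the same form. As $Y_0=G-1$ is mass-diagonal, the off-diagonal part of (\ref{Y}) at order $k^0$ reads
\[
(n-1)V_0^o-(\tilde n-1)\tilde V_0^o=[M,Y_1]+(\tilde VY_0-Y_0V)^o .
\]
Linear independence now yields
\[
\psi(x)\le C'\,[1+\psi(x)]\int_0^x\psi .
\]
Since $1+\psi$ is integrable, Gronwall's inequality gives $\psi=0$. This contradicts $n\not\equiv1$.

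Hence $\tilde V_0=V_0$, and $D$ commutes with $H_0$. If $D$ were not scalar, some flavor state would be an eigenvector of $H_0(k)$ for arbitrarily large $k$, and thus of $M$. This is excluded by (A1). Theorem~\ref{main} is proved. \qed

\paragraph{Proof of Theorem~\ref{earth}.}
Write $G={\rm diag}(g_j)$. On an interval where both compositions are uniform, (\ref{gauge}) gives
\[
\tilde v(x)\,\tilde W_{jl}=v(x)\,W_{jl}\,g_jg_l^*\qquad(j\ne l).
\]
As $v,\tilde v>0$, the phase $g_jg_l^*$ is constant there whenever $W_{jl}\ne0$. This is so for at least two of the three pairs. Together with $\det G=1$, it makes $G$ constant on the interval. By continuity $G=1$ on the whole path. \qed

\section{Sensitivity to NSI}

Uniqueness alone does not give errors that fall at the usual rate, since $\chi^2$ could be flat to second order. We now exclude this for the input used to define sensitivities in Ref.~\cite{minakata}, namely vanishing NSI.

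Let the composition be uniform and the density at the source be known, so that $V=n(x)V_0(\varepsilon)$. Write $n=n_0+\sum_i\xi_if_i>0$, with finitely many bounded, linearly independent functions $f_i$ that vanish on $[0,\ell]$. The parameter vector $\theta$ comprises the six oscillation parameters, the eight NSI parameters, the $\xi_i$, and two normalizations $\eta_\alpha$. At exposure $N$ the event density in reconstructed energy is $Ns_\alpha$, where
\[
s_\alpha(E';\theta)=\eta_\alpha\int r_\alpha(E',E)\,P_\alpha\,dE+s_\alpha^{\rm bg}(E'),\qquad\alpha=e,\mu .
\]
Both energies range over compact intervals of positive values. The response $r_\alpha$ and the background $s^{\rm bg}_\alpha$ are known, continuous and non-negative. I assume that the response annihilates no nonzero continuous spectrum, as is true of Gaussian smearing of fixed width with a positive flux and cross section.

\begin{theorem}\label{rate}
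Let $\theta_0$ have $\varepsilon=0$, $\xi=0$, $\eta_\alpha=1$ and a non-constant profile $n_0$, and let it satisfy (A1) and (A2). Let $K$ be any compact neighborhood of $\theta_0$ in which the mass matrix and $V_0$ of $\theta_0$, taken modulo (i) and (ii), occur for only one value of the oscillation and NSI parameters. For every sufficiently fine finite binning there is $c>0$ such that the Poisson $\Delta\chi^2$ between the predicted spectra obeys
\[
\Delta\chi^2(\theta;\theta_{\rm true})\ \ge\ c\,N\,|\theta-\theta_{\rm true}|^2
\]
for all $N$, all $\theta\in K$ and all $\theta_{\rm true}$ in a neighborhood of $\theta_0$.
\end{theorem}

Every marginalized error is therefore $O(N^{-1/2})$, and no clone solution persists in $K$. The neighborhood includes small nonzero NSI with arbitrary phases, as well as rational values of $\Delta_{21}/\Delta_{31}$.

\begin{proof}
We first show that the derivative of $s$ at $\theta_0$ is injective. Let a dot denote a directional derivative with $\dot s=0$. Then $\dot P_\alpha=-\dot\eta_\alpha P_\alpha$ for all $k$ and $\alpha=e,\mu$.

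\emph{Step 1: the mixing parameters.}
Write $\dot M=m+i[\Omega,M]$, with $m$ mass-diagonal and traceless and $\Omega$ Hermitian. For real $k$, the contribution of $m$ to $\dot S(L)$ is
\[
-ikS(L)\int_0^LS^{-1}mS\,dx=-ik\,[\,Lm\,e^{-i\Phi(L)}+o(1)\,].
\]
The remainder is $i[\Omega,S]$ plus the response to the potential $\dot V-i[\Omega,V]$, and is bounded. The terms of $\dot P_\mu$ that grow with $k$ must cancel. They have distinct frequencies and coefficients proportional to $m_{jj}-m_{ll}$, so $m=0$.

By Lemma~\ref{asym} and Cauchy's formula in $t$, we may now differentiate (\ref{AF}). Comparing coefficients gives
$\dot a_{\alpha j}/a_{\alpha j}+(\dot a_{\alpha l}/a_{\alpha l})^*=-\dot\eta_\alpha$ for $j\ne l$. So $\dot a_{\alpha j}/a_{\alpha j}$ is independent of $j$. As in Sec.~\ref{mixing}, the normalization of the rows of $U$ gives $\dot\eta_\alpha=0$, and $\dot U$ is a rephasing. The six oscillation parameters are thus stationary, and $\dot M=0$.

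\emph{Step 2: rationality.}
For all three flavors, $\beta_\alpha=\dot A_\alpha/A_\alpha=-\dot A^\#_\alpha/A_\alpha^\#$ is imaginary on the real axis. Its poles are common zeros of $A_\alpha$ and $A^\#_\alpha$, so $\beta_\alpha\in{\cal Z}$ by Lemma~\ref{sparse}. Formula (\ref{weyl}) holds uniformly for $V+t\dot V$ with complex $|t|\le1$, and can be differentiated. Lemma~\ref{alg} makes $\beta_\alpha-\beta_\mu$ rational. As the $A_\alpha$ have no common zero, $\beta={\rm diag}(\beta_\alpha)$ has finitely many poles. It is rational and bounded at infinity.

The matrix $X=(\dot S-S\beta)S^{-1}$ satisfies
\[
iX'=[H,X]+\dot V,\qquad X(0)=-\beta,\qquad \bra\mu X(L)=0 .
\]
It is anti-Hermitian for real $k$, so $X(L)\ket\mu=0$ too. Differentiating (\ref{birk}) shows that $X$ is a bounded matrix plus $Z\Gamma Z^{-1}$, with $\tilde\Phi=\Phi$ and $T=-Z(0)^{-1}[\dot Z(0)+\beta Z(0)]$. By Lemma~\ref{bounded}, $X$ is bounded at infinity. It is rational, with poles at most those of $\beta$.

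\emph{Step 3: the first layer.}
Lemma~\ref{layer}, with $\tilde H_0=H_0$, applies to $X'$. Hence $iX'(0)=\dot V_0-[H_0,\beta]$ commutes with $H_0$. Since $V_0$ is flavor-diagonal, the flavor-diagonal part of $[H_0,[H_0,\beta]]=[H_0,\dot V_0]$ is
\[
2k^2\sum_{\gamma\ne\alpha}|M_{\alpha\gamma}|^2(\beta_\alpha-\beta_\gamma)=k\,[M,\dot V_0]_{\alpha\alpha}.
\]
The left side contains the Laplacian of a weighted graph on the three flavors, which is connected by (A1). So $\beta$ equals $b/k$ plus a scalar, with $b$ constant and flavor-diagonal. The constant traceless matrix $\dot V_0-[M,b]$ then commutes with both $M$ and $\ket e\bra e$. It must vanish, so $\dot V_0=[M,b]$.

\emph{Step 4: the rest of the path.}
Now $[H,\beta]=\dot V_0$ at every $x$. Therefore $Y=X+\beta$ obeys $iY'=[H,Y]+\dot V-\dot V_0$ with $Y(0)=0$. It is entire in $k$ and bounded, hence independent of $k$, and its equation forces $[M,Y]=0$. Since $\dot V_0^d=0$, the off-diagonal and diagonal parts of the equation are
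\[
(n_0-1)\dot V_0+\dot nV_0^o=-n_0[V_0,Y],\qquad iY'=\dot nV_0^d .
\]
The $ee$ elements of $\dot V_0$ and $[V_0,Y]$ vanish, whereas $(V_0^o)_{ee}\propto1-\sum_j|U_{ej}|^4>0$. Hence $\dot n=0$, then $Y=0$, and finally $(n_0-1)\dot V_0=0$. The profile is not constant, so $\dot V_0=0$. Thus $\dot\theta=0$.

\emph{Step 5: the global bound.}
The smooth map $\theta\mapsto s\in L^2$ has injective derivative at $\theta_0$, so it is bi-Lipschitz on a small open ball around $\theta_0$. On the rest of $K$ it stays a positive distance from $s(\theta_0)$, by Theorem~\ref{earth} and compactness. Averaging over sufficiently fine bins changes $s$ and its $\theta$ derivatives uniformly little, so both properties hold for the binned map $\bar s$. Consequently
$\|\bar s(\theta)-\bar s(\theta_{\rm true})\|\ge c_1|\theta-\theta_{\rm true}|$ for $\theta\in K$ and $\theta_{\rm true}$ near $\theta_0$.

A bin with predicted and true counts $u$ and $u_0$ contributes
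\[
2\int_{u_0}^{u}\frac{t-u_0}{t}\,dt\ \ge\ \frac{(u-u_0)^2}{\max(u,u_0)}
\]
to $\Delta\chi^2$. Each count is at most $Ns_{\max}$ times the bin width, where $s_{\max}$ is the maximum of the $s_\alpha$ over $E'$ and $K$. Summing over bins proves the theorem with $c=c_1^2/s_{\max}$.
\end{proof}

The proof also gives the far detector of Ref.~\cite{minakata} a role unrelated to the magic condition. Take $\dot V_0=[M,b]$ with $b$ imaginary and flavor-diagonal. An $x$-independent change of this form equals $[H,b/k]$, which is an unobservable rephasing. Subtracting a multiple of it gives
\begin{equation}
|\dot P_\alpha|\le2\,\|\dot V_0\|\ \min_{\bar n}\int_0^L|n_0(x)-\bar n|\,dx .
\end{equation}
At first order these two NSI directions are seen only through the variation of the density, so Theorem~\ref{rate} fails for a constant profile. In PREM the 3000~km chord stays near $3.4$~g/cm$^3$ once it has left the crust, while the 7000~km chord reaches about $4.6$~g/cm$^3$. The bound restricts the longer baseline much less.

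\section{Conclusion}

I have asked which models of neutrino propagation a neutrino factory cannot distinguish even in principle. Under the stated conditions, the wrong-sign and right-sign muon spectra at one detector leave only flavor rephasing, the generalized mass ordering degeneracy, and local rephasing of the mass eigenstates. The last disappears for piecewise uniform composition. The expected resolution of the two-phase confusion thus holds as an exact statement, with all NSI elements complex, with one baseline in place of two, and with the matter profile among the unknowns. Besides the golden channel it needs only the disappearance sample, which the same detector records.

These results concern uniqueness and the scaling of errors with exposure. I have not computed the constant $c$, and I claim no numerical limit on $\varepsilon$ better than those of Refs.~\cite{ribeiro,coloma,denton}. The proof uses analytic continuation in energy, so approximate degeneracies can remain important at realistic exposures, where a second detector is still valuable. NSI in production and detection have not been included.

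\end{document}
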